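\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\p{\partial}
\def\gb{\bar{g}}
\def\phib{\bar{\phi}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Strong Unique Continuation]{A Short Proof of
Strong Unique Continuation for Coupled Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wong and Yu proved that two solutions of the Riemannian
Einstein-scalar-field system which agree to infinite order at a point
are isometric near that point. We give a short, self-contained proof.
It works directly with the difference of the two solutions in normal
coordinates, without a moving frame or an equation for the curvature
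tensor, and its only analytic tool is integration by parts. The
potential need only be $C^{1,1}$ instead of $C^{3,1}$.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of the Riemannian Einstein equation $R_{ij}=\lambda g_{ij}$
are real-analytic in normal coordinates \cite{DK}. They are therefore
determined near a point by the curvature and its covariant derivatives
at that point. This reasoning is lost when the metric is coupled to
matter through a non-analytic term, as in the Einstein-scalar-field
system
\begin{equation}\label{einstein}
\left\{\begin{aligned}
R_{ij}&=\p_i\phi\,\p_j\phi+\kappa\,(V(\phi)+\lambda)\,g_{ij},\\
\triangle_g\phi&=V'(\phi).
\end{aligned}\right.
\end{equation}
Here $\kappa$ and $\lambda$ are real constants,\footnote{The theorem in
\cite{WY} is stated with $\kappa=1$. Trace reversal of the usual field
equation in dimension $n$ gives $\kappa=2/(n-2)$. The value of $\kappa$
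plays no role below.} and solutions $(g,\phi)$ are understood to be
smooth.

Wong and Yu \cite[Theorem 3.1]{WY} showed that \eqref{einstein} still
has the strong unique continuation property when $V$ is $C^{3,1}$. They
derive elliptic equations for the curvature tensor and for $\phi$,
$\nabla\phi$ and $\nabla^2\phi$. Adapting an idea of Alexakis
\cite{Alexakis}, they couple these to transport equations for a parallel
frame, its connection coefficients, and the first derivatives of both.
They conclude with an $L^p$ Carleman inequality of Sogge \cite{Sogge}.
We prove the same theorem (Theorem \ref{main}) without the enlarged
elliptic system, the frame, or the $L^p$ theory.

The difficulty lies in the choice of coordinates. To reduce the problem
to Aronszajn's theorem \cite{Aronszajn}, one would want harmonic charts
in which the two solutions have the same Taylor series. Constructing
such charts calls for a solution of Poisson's equation that vanishes to
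infinite order, and this need not exist even when the source vanishes to
infinite order \cite{FP}. In normal coordinates the Taylor series do
agree, but the equation is no longer elliptic. Schematically, the
difference $h=g-\gb$ satisfies
\[
\triangle h_{ij}=\p_iD_j+\p_jD_i-\p_i\p_jT+\text{lower order terms},
\]
where $D$ and $T$ are the divergence and the trace of $h$.

Two observations allow us to use this equation as it stands. First, the
unwanted terms are first derivatives of $D$ and $\p T$, and the radial
components of the Einstein equation control the \emph{radial}
derivatives of $D$ and $\p T$. Second, the classical proof of a Carleman
estimate multiplies the equation by a radial derivative $Yw$, where
$Y=r\p_r$. Up to lower order terms,
\[
\int \p v\cdot Yw=\int Yv\cdot\p w ,
\]
so a source term $\p v$ costs only a radial derivative of $v$. Section
\ref{analysis} proves the resulting estimate, and Section \ref{geometry}
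applies it to \eqref{einstein}.

The closest earlier argument is that of Biquard \cite{Biquard} for pure
Einstein metrics. He also works in geodesic gauge, and the use of the
Codazzi and Riccati equations to control the non-elliptic terms comes
from his paper. He differentiates the Einstein equation to obtain an
elliptic equation for the second fundamental form, and then needs a
Carleman estimate that includes second derivatives. The exchange of
derivatives above removes both steps. Anderson and Herzlich \cite{AH}
treat the boundary Cauchy problem by constructing a special gauge, after
remarking that a direct argument on the metric in geodesic coordinates
appears difficult. The technique behind our estimate is classical:
radial multipliers and perturbed power weights go back to
\cite{Aronszajn,Cordes,Hormander}, and Carleman estimates with a source
in divergence form appear in \cite{IP}. No result of these papers is
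used in the proof.

\section{A Carleman Estimate and Uniqueness}\label{analysis}

Let $g$ be a smooth metric near the origin of $\mathbb{R}^n$, $n\ge3$,
written in normal coordinates. By the Gauss lemma,
\begin{equation}\label{gauss}
g_{ab}x^b=x^a=g^{ab}x^b .
\end{equation}
Repeated indices are always summed. We write
\[
r=|x|,\qquad Y=x^a\p_a,\qquad P=\p_a\,g^{ab}\p_b,\qquad
N(u)=|u|+r|\p u| ,
\]
and call a smooth function \emph{flat} if it vanishes to infinite order
at the origin. The unknowns $u$ and $v$ take values in $\mathbb{R}^k$
and $\mathbb{R}^l$, operators act on them componentwise, and
$M^1,\dots,M^n$ are fixed constant $k\times l$ matrices.

All integrals are taken with respect to the dilation invariant measure
$r^{-n}dx$, for which $Y$ is antisymmetric. The integrands will be flat
and compactly supported, so no boundary terms arise. For a parameter
$\tau\ge3$ put
\[
\rho=\sqrt r,\qquad W=r^{-1}e^{2\rho},\qquad
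\|f\|^2=\int\rho^3W^{2\tau}|f|^2 .
\]
Then $YW=-(1-\rho)W$, so $W$ is strictly decreasing for $r<1$. Constants
never depend on $\tau$.

We begin with a Hardy inequality; versions of it are also used in
\cite{Biquard,WY}.

\begin{lemma}\label{hardy}
If $v$ is flat and compactly supported in $B_{1/16}$, then
$\tau\|v\|\le2\|Yv\|$.
\end{lemma}

\begin{proof}
For $\rho\le\frac14$ the weight $\omega=\rho^3W^{2\tau}$ satisfies
$-Y\omega=(2\tau(1-\rho)-\frac32)\omega\ge\tau\omega$. Hence
\[
\tau\|v\|^2\le-\int(Y\omega)|v|^2=2\int\omega\,v\cdot Yv
\le2\|v\|\,\|Yv\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{carleman}
There are $\eps_0\in(0,\frac1{16}]$ and $C$ such that, for all flat $u$
and $v$ compactly supported in $B_{\eps_0}$,
\[
\|\rho^{-1}N(u)\|\le C\big(\|r(Pu-M^a\p_av)\|+\|Yv\|\big).
\]
\end{lemma}

\begin{proof}
Let $X_a=r\p_a$, with adjoint $X_a^*=-X_a+(n-1)x^a/r$. Both operators
are dilation invariant, so they commute with $Y$. By \eqref{gauss},
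\[
r^2P=-X_a^*g^{ab}X_b+(n-2)Y,\qquad
g^{ab}(X_a\zeta)X_b=(Y\zeta)Y\quad\text{for radial }\zeta .
\]
Set $w=W^\tau u$ and $m=(1-\rho)^{-1}$, so that $Ym=\frac12\rho m^2$. We
estimate
\[
I=\int 2m\,W^\tau r^2Pu\cdot Yw
\]
from below and from above in terms of
$E=\big(\int\rho\,(|Xw|^2+\tau^2|w|^2)\big)^{1/2}$.

Since $Y(W^{-\tau})=(\tau/m)W^{-\tau}$, the product rule gives
\[
W^\tau r^2Pu=-X_a^*g^{ab}X_bw+\Big(\frac{2\tau}m+n-2\Big)Yw+\frac qm\,w ,
\]
where $q=\tau^2(1-\rho)+(n-2)\tau-\frac\tau2(m-1)$. Multiplying by
$2mYw$ and integrating by parts,
\begin{multline*}
I=\int\big(4\tau+2(n-2)m-2Ym\big)|Yw|^2\\
+\int Y(mg^{ab})\,X_aw\cdot X_bw-\int(Yq)\,|w|^2 .
\end{multline*}
For $\rho\le\frac14$ the first coefficient is positive. Moreover
$Y(mg^{ab})=\frac12\rho\,\delta^{ab}+O(\rho^2)$ and
$-Yq\ge\frac12\tau^2\rho$. Thus $I\ge\frac13E^2$ if $\eps_0$ is small.

For the upper bound let $F=r(Pu-M^a\p_av)$, $\eta=2mrW^\tau$ and
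$G^a=\eta M^av$. Then
\[
2m\,W^\tau r^2Pu=\eta F-(X_a\eta)M^av+X_aG^a .
\]
In the last term we exchange the two derivatives:
\[
\int X_aG^a\cdot Yw=\int G^a\cdot YX_a^*w=-\int YG^a\cdot X_a^*w .
\]
We have $|X\eta|=|Y\eta|\le C\tau\eta$ and $|Yw|\le|Xw|$, and therefore
\[
I\le C\int\eta\,\big(|F|+|Yv|+\tau|v|\big)\big(|Xw|+|w|\big).
\]
As $\eta\le3\rho^{3/2}W^\tau\cdot\rho^{1/2}$, the Cauchy--Schwarz
inequality and Lemma \ref{hardy} bound this by $C(\|F\|+\|Yv\|)E$.

The two bounds give $E\le C(\|F\|+\|Yv\|)$. Finally,
$W^\tau N(u)\le|Xw|+(\tau+1)|w|$, so $\|\rho^{-1}N(u)\|\le CE$.
\end{proof}

The usual cut-off argument now gives uniqueness for a model problem.

\begin{proposition}\label{model}
If $u$ and $v$ are flat and satisfy
\begin{equation}\label{ineq}
r\,|Pu-M^a\p_av|+|Yv|\le C\big(|v|+N(u)\big)
\end{equation}
near the origin, then they vanish near the origin.
\end{proposition}

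\begin{proof}
For small $\eps<\eps_0$ take $\chi\in C_c^\infty(B_\eps)$ equal to $1$
on $B_{\eps/2}$, and let $W_*$ be the value of $W$ at $r=\eps/2$. Apply
both lemmas to $(\chi u,\chi v)$, using \eqref{ineq} in $B_{\eps/2}$ and
$W\le W_*$ on the rest of $B_\eps$. We obtain
\[
\|\rho^{-1}N(\chi u)\|+\tau\|\chi v\|
\le C_1\big(\|N(\chi u)\|+\|\chi v\|\big)+C_\eps W_*^\tau ,
\]
with $C_1$ independent of $\eps$. Fix $\eps$ so that
$C_1\sqrt\eps\le\frac12$. Since $\rho\le\sqrt\eps$ on $B_\eps$, for
$\tau\ge2C_1$ the terms with $C_1$ are absorbed on the left. Hence
\[
\int_{B_{\eps/2}}\rho^3\,(W/W_*)^{2\tau}\big(|u|^2+|v|^2\big)
\]
stays bounded as $\tau\to\infty$. But $W>W_*$ in $B_{\eps/2}$, so
$u=v=0$ there.
\end{proof}

\section{The PDE-ODE System for the Metric}\label{geometry}

Assume that $V'$ is locally Lipschitz. Let $(g,\phi)$ and $(\gb,\phib)$
solve \eqref{einstein} near the origin of $\mathbb{R}^n$, and suppose
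that both metrics satisfy \eqref{gauss}. Put
\[
h=g-\gb,\qquad \psi=\phi-\phib,\qquad u=(h,\psi),\qquad N=N(u),
\]
\[
D_j=g^{ab}\p_ah_{bj},\qquad T=g^{ab}h_{ab}.
\]
We show that $u$ satisfies \eqref{ineq} for a suitable $v$. All
derivatives are coordinate derivatives of components, and we work in a
small ball, where $|u|+|\p u|\le N/r$.

In any coordinates,
\[
2R_{ij}=g^{ab}\big(\p_i\p_ag_{bj}+\p_j\p_ag_{bi}-\p_i\p_jg_{ab}
-\p_a\p_bg_{ij}\big)+Q_{ij}(g,\p g)
\]
with $Q$ smooth in its arguments. Subtracting the two copies of
\eqref{einstein} therefore gives
\begin{equation}\label{pde}
\left\{\begin{aligned}
g^{ab}\p_a\p_bh_{ij}&=\p_iD_j+\p_jD_i-\p_i\p_jT+O(N/r),\\
g^{ab}\p_a\p_b\psi&=O(N/r).
\end{aligned}\right.
\end{equation}
The operator on the left may be replaced by $P$ at the cost of the same
error.

Next we contract the first equation with $x^j$. Differentiating the
identity $h_{ij}x^j=0$ yields
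\[
x^jg^{ab}\p_a\p_bh_{ij}=-2D_i,\qquad x^jD_j=-T,\qquad
x^j\p_iD_j=-\p_iT-D_i .
\]
The contraction thus reads $-2D_i=-\p_iT-D_i+YD_i-Y\p_iT+O(N)$, that is,
\begin{equation}\label{codazzi}
(Y+1)(D_i-\p_iT)=O(N).
\end{equation}
This is the difference of the contracted Codazzi equations of the
geodesic spheres.

It remains to control $\p T$. The function $\sigma=r^2/2$ has gradient
$Y$ and Hessian $g_{ab}+\frac12Yg_{ab}$. Since
$|\nabla\sigma|_g^2=2\sigma$, Bochner's formula becomes
$\triangle_g\sigma=|\nabla^2\sigma|_g^2+Y\triangle_g\sigma+\Ric(Y,Y)$.
Inserting the Hessian and \eqref{einstein}, we get the traced Riccati
equation
\[
g^{ab}\,Y(Y+1)g_{ab}=\tfrac12|Yg|_g^2-2(Y\phi)^2
-2\kappa r^2(V(\phi)+\lambda).
\]
Only radial derivatives occur here. Subtract the same identity for
$(\gb,\phib)$, use $g^{-1}-\gb^{-1}=-g^{-1}h\gb^{-1}$, and move $g^{ab}$
inside the derivatives. The result is
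\[
Y(Y+1)T=\alpha\cdot Yu+\beta\cdot u-2\kappa r^2\big(V(\phi)-V(\phib)\big).
\]
The coefficients $\alpha$ and $\beta$ are smooth. They vanish at the
origin, because each of their terms has a factor of the form $Y$ applied
to a smooth function. Setting
\[
z=(Y+1)T-\alpha\cdot u
\]
removes the derivative of $u$ from the right side:
\[
Yz=(\beta-Y\alpha)\cdot u-2\kappa r^2\big(V(\phi)-V(\phib)\big).
\]
Now apply $\p_i$ to the last two equations. We have $\p_iY=(Y+1)\p_i$,
the coefficients $\alpha$ and $\beta-Y\alpha$ are $O(r)$, and
$V(\phi)-V(\phib)$ and its gradient are $O(|\psi|+|\p\psi|)$. Hence
\begin{equation}\label{riccati}
(Y+2)\p_iT=\p_iz+O(N),\qquad (Y+1)\p_iz=O(N).
\end{equation}

Take $v=(D,\p T,\p z)$. By \eqref{pde}, $r|Pu-M^a\p_av|\le CN$ for
suitable constant matrices $M^a$. By \eqref{codazzi} and
\eqref{riccati}, $|Yv|\le C(|v|+N)$. So $(u,v)$ satisfies \eqref{ineq}.
Also, $v$ is obtained from $u$ by a linear differential operator with
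smooth coefficients, so it is flat whenever $u$ is.

\begin{theorem}\label{main}
Suppose $V$ is locally $C^{1,1}$. Let $(g,\phi)$ and $(\gb,\phib)$ solve
\eqref{einstein} on manifolds $U$ and $\bar U$ of dimension $n\ge3$,
with Riemann tensors $R$ and $\bar R$. Let
$\Psi:T_pU\to T_{\bar p}\bar U$ be a linear isometry such that
\begin{equation}\label{jets}
\Psi^*(\bar\nabla^k\phib)_{\bar p}=(\nabla^k\phi)_p,\qquad
\Psi^*(\bar\nabla^k\bar R)_{\bar p}=(\nabla^kR)_p
\qquad\text{for all }k\ge0 .
\end{equation}
Then $f=\exp_{\bar p}\circ\,\Psi\circ\exp_p^{-1}$ is a diffeomorphism
between neighborhoods of $p$ and $\bar p$ with $f^*\gb=g$ and
$f^*\phib=\phi$.
\end{theorem}

\begin{proof}
Choose an orthonormal basis $(e_i)$ of $T_pU$, and write the two
solutions in the normal coordinates defined by $(e_i)$ and $(\Psi e_i)$.
Then $f$ is the identity map and both metrics satisfy \eqref{gauss}. By
the computation above and Proposition \ref{model}, it suffices to check
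that $u=(g-\gb,\phi-\phib)$ is flat.

This is standard. For fixed $x$ the line $s\mapsto sx$ is a geodesic, so
the $k$th derivative of $\phi(sx)$ at $s=0$ is
$(\nabla^k\phi)_p(x,\dots,x)$. Along this line $J_i=s\p_i$ is the Jacobi
field with $J_i(0)=0$ and $J_i'(0)=e_i$, and $s^2g_{ij}(sx)=g(J_i,J_j)$.
Repeated differentiation of the Jacobi equation expresses every
covariant derivative of $J_i$ at $s=0$ by a universal formula in $x$,
$e_i$ and the tensors $(\nabla^kR)_p$. The same holds for $(\gb,\phib)$.
By \eqref{jets}, $u(sx)$ vanishes to infinite order at $s=0$ for every
$x$, and so the Taylor series of $u$ is zero.
\end{proof}

As in \cite{WY}, the local statement has a global consequence.

\begin{corollary}
If in Theorem \ref{main} both manifolds are complete and simply
connected, then there is an isometry $f:U\to\bar U$ with
$f^*\phib=\phi$.
\end{corollary}

\begin{proof}
A broken geodesic $\gamma$ from $p$ determines a broken geodesic
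$\bar\gamma$ from $\bar p$ by $\bar\gamma'=\Psi_t\gamma'$, where
$\Psi_t:T_{\gamma(t)}U\to T_{\bar\gamma(t)}\bar U$ is obtained from
$\Psi$ by parallel transport. The set of $t$ for which $\Psi_t$
satisfies \eqref{jets} contains $0$ and is closed. It is open by Theorem
\ref{main}, since local isometries preserve geodesics and parallel
transport. So every $\Psi_t$ satisfies \eqref{jets}. The
Cartan--Ambrose--Hicks theorem \cite[Chapter 1]{CE} states that, for
complete simply connected manifolds, $\gamma(t)\mapsto\bar\gamma(t)$ is
a well-defined isometry provided all the maps $\Psi_t$ match the
curvature tensors. This isometry pulls $\phib$ back to $\phi$ by the
case $k=0$ of \eqref{jets}.
\end{proof}

\end{document}
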